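# Two triples of points on a line: a short proof of Ikeda's Torelli theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikeda attached an elliptic surface to each bielliptic curve of genus three and described the fibres of three period maps for these surfaces. We give a short proof of his theorem. A bielliptic curve is equivalent to two triples of points and one further point on $\mathbf P^1$. The Prym surface remembers exactly the two triples, and duality exchanges them. The theorem then follows because two distinct Möbius transformations agree in at most two points.

## 1. Introduction

We work over $\mathbf C$. A *bielliptic curve* is a double cover $\pi:C\to E$ of a smooth curve of genus one, branched at four distinct points $p_1,\dots,p_4$. Thus $C$ has genus three. Let $\sigma$ be the covering involution and $q_i$ the point over $p_i$. Let $\mathcal M$ be the coarse moduli space of such covers. The Prym surface $P$ of the cover has a polarization of type $(1,2)$, as does its dual $P^\vee$. Isomorphisms of abelian surfaces are always required to respect polarizations.

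On the symmetric square $C^{(2)}$, the involution $\sigma$ fixes the curve of pairs $\{q,\sigma q\}$ and the six isolated points $\{q_i,q_j\}$, $i\ne j$. The minimal resolution $Y$ of $C^{(2)}/\sigma$ is an elliptic surface with $p_g=q=1$. It carries twelve distinguished curves:

- the effective canonical divisor $K_Y$;
- the image $\Delta$ of the fixed curve;
- the strict transforms $\Gamma_i$ of the images of the four curves $\{\{q_i,q\}:q\in C\}$;
- the six exceptional curves $R_{ij}$.

Let $\Pi$ be the set of their classes. Following Ikeda, we consider the Hodge structure $H^2(Y,\mathbf Z)$ together with its intersection form and the subset $\Pi$, and we denote this datum by $\mathbf H^2(Y)$. The three period maps on $\mathcal M$ are

$$
\mathcal P_1=\mathbf H^2(Y),\qquad
\mathcal P_2=\big(\mathbf H^2(Y),H^1(Y,\mathbf Z)\big),\qquad
\mathcal P_3=\big(\mathbf H^2(Y),H^1(Y,\mathbf Z),H^1(K_Y,\mathbf Z)\big),
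$$

where each entry is taken up to isomorphism.

**Theorem 1** (Ikeda [I, Theorem 1.1 and §5.2]). *The surface $Y$ determines the cover $C\to E$. Moreover:*

1. *The fibre of $\mathcal P_1$ through any cover is an irreducible rational curve if $P\cong P^\vee$, and a disjoint union of two such curves otherwise. The second case is the general one.*
2. *Every fibre of $\mathcal P_2$ is finite, and the general fibre has $12$ points.*
3. *The fibre of $\mathcal P_3$ through a general cover is a single point.*

### Previous work

Ikeda's is the only proof of the whole theorem that I know. It uses Barth's results on $(1,2)$-polarized abelian surfaces [B] and Shioda's Torelli theorem [S]. It compares Hodge structures through an explicit integral basis of the rank $14$ lattice $H^2(Y,\mathbf Z)$. For part 3, it finds equations for a family of plane quartics by elimination, computes two $j$-functions from them, and checks two genericity conditions on a numerical example.

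The fibres of the Prym map were described by Barth in terms of pencils of curves; see also [FNS]. Duality of Prym varieties under the bigonal construction is due to Pantazis [P]. Arapura, Greer and Zhang [AGZ, Example 5.18] obtain Ikeda's surfaces from elliptic K3 surfaces by a quadratic base change with a moving branch point. This explains why $\mathcal P_1$ has fibres of positive dimension. Engel, Greer and Ward [EGW] study the period map on the full ten-dimensional moduli space of elliptic surfaces with $p_g=q=1$.

### What is new

A *triple* is a set of three distinct points of $\mathbf P^1$. A *configuration* $(S,T,t)$ consists of two triples $S,T$ and a point $t\notin S$. We allow $S$ and $T$ to meet, and we allow $t\in T$. For configurations and for ordered pairs of triples, $\cong$ means projective equivalence. Write $j(S,t)$ for the $j$-invariant of the double cover of $\mathbf P^1$ branched over $S\cup\{t\}$.

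**Theorem 2.** *Isomorphism classes of bielliptic curves correspond bijectively to equivalence classes of configurations, with the following properties.*

- **(a)** *We have $j(E)=j(S,t)$. If $t\notin T$, then $K_Y$ is a smooth curve of genus one with invariant $j(T,t)$. If $t\in T$, then $K_Y$ is a cycle of rational curves.*
- **(b)** *For any two covers,*
$$P_1\cong P_2\iff (S_1,T_1)\cong(S_2,T_2),\qquad P_1\cong P_2^\vee\iff (S_1,T_1)\cong(T_2,S_2).$$
- **(c)** *We have $\mathbf H^2(Y_1)\cong \mathbf H^2(Y_2)$ if and only if $P_1\cong P_2$ or $P_1\cong P_2^\vee$.*

Part (c), and in other language the reconstruction of the cover and part (a), are due to Ikeda. The two triples occur in his formulas as the roots of two cubics, and the curves $D_p$ of §4 also come from his paper. We reprove everything we need from it.

The contributions here are the classification (b), which I have not found in the literature, and the following simplifications.

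- One tangent vector computation replaces the quartic equations and the elimination.
- Genericity follows from the freedom to choose $S$ and $T$, so no numerical example is needed.
- One $5\times5$ determinant replaces the integral basis of $H^2(Y,\mathbf Z)$ and the explicit lattice isomorphisms.
- Neither Barth's theorems nor the Torelli theorems for curves or K3 surfaces are used. The required case of Shioda's theorem is proved in a few lines.

The proof also strengthens part 3: on *every* fibre of $\mathcal P_1$, all but finitely many covers are determined by $\mathcal P_3$.

## 2. Two lemmas on cross-ratios

Four distinct points of $\mathbf P^1$ are permuted transitively by a Klein four-group of Möbius transformations. Hence $j(S,t)=j(S',t')$ if and only if one of the six Möbius transformations taking $S$ to $S'$ takes $t$ to $t'$.

Given pairs of triples $(S,T)$ and $(S',T')$, call $t$ *exceptional* if $g(t)=g'(t)$ for two distinct Möbius transformations $g,g'$ with $g(S)=S'$ and $g'(T)=T'$.

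**Lemma 3.** *There are finitely many exceptional points. Suppose that $t\notin S\cup T$ is not exceptional, that $t'\notin S'\cup T'$, and that*
$$j(S,t)=j(S',t'),\qquad j(T,t)=j(T',t').$$
*Then $(S,T,t)\cong(S',T',t')$.*

*Proof.* There are $36$ pairs $(g,g')$, and two distinct Möbius transformations agree in at most two points. The two equalities give a pair with $g(t)=t'=g'(t)$. Since $t$ is not exceptional, $g=g'$. ∎

Now let $E$ be an elliptic curve and $\wp:E\to\mathbf P^1$ the quotient by $\pm1$, in any coordinate on $\mathbf P^1$. Let $p_1,\dots,p_4\in E$ have sum zero, and put $r_k=p_k+p_4$ for $k=1,2,3$. The six sums $p_i+p_j$ with $i\neq j$ are the $\pm r_k$. For $\{i,j,k\}=\{1,2,3\}$,

$$r_i-r_j=p_i-p_j,\qquad r_i+r_j=p_4-p_k. \tag{1}$$

So the $p_i$ are distinct if and only if the set

$$T=\{\wp(p_i+p_j):i\ne j\}=\{\wp(r_1),\wp(r_2),\wp(r_3)\} \tag{2}$$

has three elements.

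**Lemma 4.** *Suppose that the $p_i$ are distinct, and let $p\in E$. The four points $\wp(p_i-p)$ are distinct if and only if $\wp(2p)\notin T$. In that case they form a set projectively equivalent to $T\cup\{\wp(2p)\}$.*

*Proof.* The sum map $E^{(2)}\to E$ is a $\mathbf P^1$-bundle. Its fibre over $\xi=2p$ has the coordinate $\{u,\xi-u\}\mapsto\wp(u-p)$. Our four points are therefore the values at $\xi$ of the sections $x_i(\xi)=\{p_i,\xi-p_i\}$.

The sections $x_i$ and $x_j$ meet only over $p_i+p_j$. They meet transversally, because $E\times E\to E^{(2)}$ is étale at $(p_i,p_j)$. Hence the cross-ratio

$$\lambda=\frac{(x_1-x_4)(x_2-x_3)}{(x_2-x_4)(x_1-x_3)}$$

is a rational function of $\xi$ with divisor $[r_1]+[-r_1]-[r_2]-[-r_2]$. Also $\lambda(r_3)=1$, since $x_3=x_4$ there. So $\lambda=g\circ\wp$ for a Möbius transformation $g$ with $g(T)=\{0,\infty,1\}$. When the four points are distinct, they are equivalent to $\{0,\infty,1,\lambda(\xi)\}=g(T\cup\{\wp(\xi)\})$. ∎

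## 3. Configurations and the surface $Y$

### The bijection

A bielliptic curve is given by $E$, the branch points, and a line bundle $\eta$ with $\eta^2\cong\mathcal O(\sum [p_i])$. Choose an origin $0\in E$ with $\eta\cong\mathcal O(2[0])$. The four choices differ by $2$-torsion, and the condition on $\eta^2$ becomes $\sum p_i=0$.

Thus a bielliptic curve amounts to an elliptic curve with a set of four distinct points of sum zero, up to isomorphism and translation of the set by $E[2]$. Its configuration is

$$S=\wp(E[2]\setminus\{0\}),\qquad T\text{ as in (2)},\qquad t=\wp(0).$$

Conversely, let $(S,T,t)$ be a configuration. Then $E$ must be the double cover branched over $S\cup\{t\}$, with origin over $t$. Lift the points of $T$ to $r_1,r_2,r_3\in E$, choose $p_4$ with $2p_4=r_1+r_2+r_3$, and put $p_k=r_k-p_4$. These four points have sum zero and are distinct by (1). Every quadruple with the given configuration arises in this way.

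The choices do not affect the cover. Changing $p_4$ translates all four points by a $2$-torsion point. Reordering $T$ permutes $p_1,p_2,p_3$. Changing the signs of two of the $r_k$ amounts to relabelling the $p_i$ by a double transposition. Changing all three signs amounts to applying $-1$. These operations generate all sign changes, so we have the bijection of Theorem 2.

Normalize $S=\{0,1,\infty\}$ and order $T$. Configurations then form an open set $\mathcal U\subset(\mathbf P^1)^4$, and their equivalence classes form the normal variety $\mathcal U/(\mathfrak S_3\times\mathfrak S_3)$. The space $\mathcal M$ is irreducible, being parametrized by the data $(E,p_1,p_2,p_3)$. Our construction works in families, so it gives a bijective morphism

$$\mathcal M\longrightarrow\mathcal U/(\mathfrak S_3\times\mathfrak S_3).$$

By Zariski's main theorem this is an isomorphism.

### The elliptic fibration

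The map $\{q,q'\}\mapsto\pi(q)+\pi(q')$ induces $f:Y\to E$, and the $\Gamma_i$ are sections of $f$. Write $F_\xi$ for the fibre over $\xi$.

The surface $C^{(2)}/\sigma$ is a double cover of $E^{(2)}$ branched along the four sections $x_i$ in the proof of Lemma 4. Its six nodes lie over their intersection points. If $\wp(\xi)\notin T$, that lemma shows that $F_\xi$ is smooth of genus one, with

$$j(F_\xi)=j(T,\wp(\xi)). \tag{3}$$

If $\wp(\xi)\in T$, then one or two pairs of branch points collide, and $F_\xi$ is a cycle of two or four rational curves.

### Cohomology and the canonical divisor

Let $V\subset H^1(C,\mathbf Z)$ be the anti-invariant lattice of $\sigma$. It is primitive of rank four. Since $V^{1,0}=H^0(E,K_E\otimes\eta)$, this space has a basis $\omega_1,\omega_2$ without common zeros such that

$$\omega_2/\omega_1=\wp\circ\pi. \tag{4}$$

We have $C^{(2)}/\sigma=(C\times C)/G$, where $G$ is generated by the exchange of factors and $\sigma\times\sigma$. The Künneth formula gives $H^1(Y,\mathbf Q)=f^*H^1(E,\mathbf Q)$. Since $f$ has a section, it follows that

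$$H^1(Y,\mathbf Z)=f^*H^1(E,\mathbf Z). \tag{5}$$

In degree two we get

$$
\begin{aligned}
H^2(Y,\mathbf Q)&\cong H^2(C\times C,\mathbf Q)^G\oplus\bigoplus_{i<j}\mathbf QR_{ij},\\
H^2(C\times C,\mathbf Q)^G&\cong H^2(C,\mathbf Q)\oplus{\textstyle\bigwedge^2}H^1(E,\mathbf Q)\oplus{\textstyle\bigwedge^2}V_{\mathbf Q}.
\end{aligned} \tag{6}
$$

So $b_2(Y)=14$, and $H^{2,0}(Y)$ is spanned by the form $\omega_1\boxtimes\omega_2-\omega_2\boxtimes\omega_1$.

By (4), the divisor of this form on $C\times C$ is the pullback of $\{u=u'\}+\{u+u'=0\}$ from $E\times E$. The first summand pulls back to the diagonal plus the graph of $\sigma$, which is the ramification divisor of the quotient by $G$. The resolution of a node is crepant, so

$$K_Y=F_0.$$

Together with (3) and the description of the singular fibres, this proves **Theorem 2(a)**.

It also shows that $Y$ determines the cover. Indeed, $f$ is the Albanese map by (5), the divisor $K_Y$ marks the origin of $E$, and the singular fibres lie over $\wp^{-1}(T)$. So $Y$ determines $(S,T,t)$.

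## 4. The Prym surface

We use the following basic facts about a ramified double cover ([M]; [BL, Chapter 12]).

- The kernel $P$ of the norm map $\operatorname{Nm}:\operatorname{Pic}^0C\to\operatorname{Pic}^0E$ is connected. Its lattice is $V$, and $\sigma$ acts on it as $-1$.
- A theta divisor restricts to a line bundle $L$ on $P$ of type $(1,2)$, so $|L|$ is a pencil. The polarization is the intersection form $e$ on $V$.
- Translating the theta divisor by $\pi^*\operatorname{Pic}^0E$ does not change $L$.
- The group $K(L)$ of translations of $P$ preserving $L$ is $\pi^*(\operatorname{Pic}^0(E)[2])$.

Choose a symplectic basis $\alpha_1,\beta_1,\alpha_2,\beta_2$ of $V$ with $e(\alpha_1,\beta_1)=1$ and $e(\alpha_2,\beta_2)=2$. Identify $\bigwedge^4V$ with $\mathbf Z$ by sending $\alpha_1\wedge\beta_1\wedge\alpha_2\wedge\beta_2$ to $1$. The wedge product makes $\bigwedge^2V=H_2(P,\mathbf Z)$ a unimodular lattice. A curve in $|L|$ has class

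$$h=2\,\alpha_1\wedge\beta_1+\alpha_2\wedge\beta_2,$$

characterized by $h\wedge x=e(x)$ for $x\in\bigwedge^2V$. The dual $P^\vee$ has lattice $V^*=H^1(P,\mathbf Z)$ and is polarized by $h$, regarded as an alternating form on $V^*$. One has $P^{\vee\vee}=P$.

Let $W\subset\operatorname{Pic}^2C$ be the image of $C^{(2)}$. By Riemann's theorems, $W$ is a theta divisor. It is singular only at the class $g^1_2$, if $C$ is hyperelliptic, and $C^{(2)}\to W$ is an isomorphism over the smooth locus. For $p\in E$, define the divisor

$$D_p=\{x\in P: x+\pi^*[p]\in W\}\in|L|.$$

Translation identifies $D_p$ with the fibre of $\operatorname{Nm}:W\to\operatorname{Pic}^2E=E$ over $2p$.

Call $p$ *good* if $\wp(2p)\notin S\cup T$ and $2p\ne2p_i$ for all $i$. All but finitely many $p$ are good. We regard $\omega_1,\omega_2$ as translation-invariant forms on $P$, and use $\omega_2/\omega_1$ as the coordinate on tangent directions.

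**Lemma 5.**

1. *The curve $D_p$ is singular if and only if $\wp(2p)\in T$.*
2. *For good $p$, the map $D_p\to F_{2p}$ is a bielliptic curve with Prym surface $P^\vee$. Its ramification points are $\pi^*([u]-[p])$ for $u\in p+E[2]$.*
3. *For good $p$, the tangent direction of $D_p$ at the ramification point $\pi^*([u]-[p])$ is $\wp(u)$.*

*Proof.* (1) Let $du$ be a nonzero holomorphic form on $E$. The differential of $C^{(2)}\to E$ vanishes at $\{q,q'\}$ exactly when $q+q'\le\operatorname{div}(\pi^*du)=q_1+\dots+q_4$. So the critical points are the $\{q_i,q_j\}$ with $i\neq j$.

If $C$ is hyperelliptic, the singular point $g^1_2$ of $W$ is singular on its fibre. It too has the form $[q_i+q_j]$, because the canonical divisor $q_1+\dots+q_4$ is a sum of two members of $g^1_2$. In all cases, the singular fibres are those over the points $p_i+p_j$ with $i\ne j$.

(2) The smooth curve $D_p$ is the fibre of $C^{(2)}\to E$ over $2p$, and its quotient by $\sigma$ is $F_{2p}$. The fixed points are the four pairs $\{q,\sigma q\}$ with $2\pi(q)=2p$. So this cover is a bielliptic curve.

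By the Lefschetz hyperplane theorem, $H^1(P,\mathbf Z)\to H^1(D_p,\mathbf Z)$ is injective with torsion-free cokernel. The image is anti-invariant of rank four, so it is the whole anti-invariant lattice. The intersection form of $D_p$ restricts on it to $(\alpha,\beta)\mapsto\int_{D_p}\alpha\wedge\beta$, which is $h$. Hence the Prym surface is $P^\vee$.

(3) Since $p$ is good, $u$ is not a branch point of $\pi$. Let $q(s)$ be a local lift of $u+s$ to $C$. Then $s\mapsto\{q(s),\sigma q(-s)\}$ parametrizes $D_p$ near the given point. An anti-invariant form $\omega$ takes the value $2\omega(\dot q(0))$ on the tangent vector at $s=0$. Now apply (4). ∎

**Lemma 6.** *The polarized surface $P$ determines $(S,T)$ up to projective equivalence. Namely, on the line $|L|/K(L)$, the triple $S$ is the branch locus of the quotient map and $T$ is the image of the singular members of $|L|$.*

*Proof.* Every $D_p$ passes through $0$, with tangent direction $\wp(p)$ when $p$ is good. These directions vary. Hence the $D_p$ span the pencil, $0$ is a base point, and the tangent direction at $0$ is a projective coordinate on $|L|$. In this coordinate the morphism $p\mapsto D_p$ is $\wp$, since the two agree at all good points.

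The group $K(L)$ acts by $D_p\mapsto D_{p+\varepsilon}$ for $\varepsilon\in E[2]$. So the quotient map is $\wp(p)\mapsto\wp(2p)$. A nonzero $\varepsilon$ fixes $\wp(p)$ exactly when $2p=\varepsilon$, so the branch locus is $S$. The singular members map onto $T$ by Lemma 5(1).

Finally, the polarization determines $L$ up to translation, which does not affect this description. ∎

**Lemma 7 (reciprocity).** *For all but finitely many $p$, the bielliptic curve $D_p\to F_{2p}$ has configuration $(T,S,\wp(2p))$.*

*Proof.* Let $p$ be good, put $a=\wp(2p)$, and let $(S',T',t')$ be the configuration of $D_p\to F_{2p}$. All these covers have Prym surface $P^\vee$. By Lemma 6 we may therefore take $(S',T')$ independent of $p$. By (3),

$$j(S',t')=j(F_{2p})=j(T,a).$$

Consider the four tangent directions $\wp(p+\varepsilon)$, $\varepsilon\in E[2]$, of $D_p$ at its ramification points. We apply Lemma 4 to them in two ways.

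First take the quadruple $E[2]\subset E$, whose triple (2) is $S$. Since $\wp(\varepsilon-p)=\wp(p+\varepsilon)$, the four directions are distinct and projectively equivalent to $S\cup\{a\}$.

Next take the four branch points of $D_p\to F_{2p}$. The anti-invariant forms on $D_p$ are the restrictions of the translation-invariant forms on $P$. So by (4), applied to this cover, the four directions are the images of the branch points under the map $\wp$ of $F_{2p}$. Lemma 4, applied at the origin of $F_{2p}$, shows that $t'\notin T'$ and that they are projectively equivalent to $T'\cup\{t'\}$.

It follows that

$$j(T',t')=j(S,a).$$

By Lemma 3, $(T,S,a)\cong(S',T',t')$ for all but finitely many $a$. ∎

**Proof of Theorem 2(b).** If $P_1\cong P_2$, then $(S_1,T_1)\cong(S_2,T_2)$ by Lemma 6.

Conversely, suppose that two covers have the same pair $(S,T)$, and choose a general $a\in\mathbf P^1$. Apply Lemmas 5(2) and 7 to each cover. They show that the bielliptic curve with configuration $(T,S,a)$ has Prym surface isomorphic both to $P_1^\vee$ and to $P_2^\vee$. Hence $P_1\cong P_2$.

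The same lemmas show that $P_2^\vee$ is always the Prym surface of a cover with pair $(T_2,S_2)$. So the second equivalence follows from the first. ∎

## 5. The second cohomology

An elliptic surface with a section and a singular fibre has torsion-free $H^2$ [CZ, Corollary 1.48]. Thus $H^2(Y,\mathbf Z)$ is a unimodular lattice of rank $14$. Let $N$ be the sublattice spanned by $\Pi$, and put

$$\Lambda=h^\perp=\ker e\subset{\textstyle\bigwedge^2}V.$$

The lattice $\Lambda$ has basis

$$\alpha_1\wedge\alpha_2,\quad\beta_1\wedge\beta_2,\quad\alpha_1\wedge\beta_2,\quad\alpha_2\wedge\beta_1,\quad2\,\alpha_1\wedge\beta_1-\alpha_2\wedge\beta_2.$$

It is the orthogonal sum of two hyperbolic planes and $\langle-4\rangle$, so its discriminant group is $\mathbf Z/4$.

**Lemma 8.** *The intersection numbers of the twelve classes in $\Pi$ do not depend on the cover. The lattice $N$ is primitive and nondegenerate, and $N^\perp$ is Hodge isometric to $\Lambda$.*

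*Proof. Step 1: a sublattice of rank $9$ and discriminant $4$.* The blow-up of $C^{(2)}$ at the six points $\{q_i,q_j\}$ is a double cover of $Y$ branched along $\Delta+\sum R_{ij}$. Hence $B=\frac12(\Delta+\sum R_{ij})$ is an integral class.

On $C^{(2)}$, the curves $\{\{q_i,q\}:q\in C\}$ all have the same class, of square $1$. The fixed curve has intersection $1$ with this class and has square $-2$, because its pullback to $C\times C$ is the graph of $\sigma$. Passing to $Y$, we find that $\Delta$ and the $R_{ij}$ are mutually disjoint and that

$$
\Gamma_i\Gamma_j=-\delta_{ij},\qquad \Gamma_iR_{jk}=\delta_{ij}+\delta_{ik},\qquad \Gamma_i\Delta=1,\qquad R_{ij}^2=-2,\qquad \Delta^2=-4.
$$

The divisor $K_Y$ is a fibre of $f$, and $f$ restricts on $\Delta\cong E$ to multiplication by $2$. So

$$K_Y^2=K_YR_{ij}=0,\qquad K_Y\Gamma_i=1,\qquad K_Y\Delta=4.$$

Let $N_0\subset H^2(Y,\mathbf Z)$ be spanned by the four $\Gamma_i$ and by $R_{12},R_{13},R_{14},K_Y,B$. Projection orthogonal to the $\Gamma_i$ replaces a product $xy$ by $xy+\sum_i(x\Gamma_i)(y\Gamma_i)$. The projections of the last five classes therefore have Gram matrix

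$$
\begin{pmatrix}0&1&1&2&3\\1&0&1&2&3\\1&1&0&2&3\\2&2&2&4&10\\3&3&3&10&12\end{pmatrix},
\qquad\text{of determinant}\quad
2\det\begin{pmatrix}-2&1\\1&-3/2\end{pmatrix}=4.
$$

So $N_0\subset N_{\mathbf Q}$ has rank $9$ and discriminant $4$. In particular, $\operatorname{rank}N^\perp\le5$.

*Step 2: an embedding $N^\perp\to\Lambda$.* Blowing up $C\times C$ at the twelve points $(q_i,q_j)$ with $i\ne j$ gives a morphism of degree four to $Y$. A class orthogonal to all $R_{ij}$ pulls back to a class orthogonal to the exceptional curves. So pullback defines a morphism of Hodge structures

$$\mu:\{R_{ij}\}^\perp\to H^2(C\times C,\mathbf Z)^G.$$

It multiplies the form by $4$, and it is an isomorphism over $\mathbf Q$ by (6).

There is also the primitive embedding of Hodge structures

$$\iota:{\textstyle\bigwedge^2}V\to H^2(C\times C,\mathbf Z)^G,\qquad\alpha\wedge\beta\mapsto\alpha\otimes\beta-\beta\otimes\alpha.$$

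We have $(\alpha\otimes\beta)(\gamma\otimes\delta)=-e(\alpha,\gamma)e(\beta,\delta)$, and the Pfaffian identity

$$e(\alpha,\beta)e(\gamma,\delta)-e(\alpha,\gamma)e(\beta,\delta)+e(\alpha,\delta)e(\beta,\gamma)=2\,\alpha\wedge\beta\wedge\gamma\wedge\delta.$$

Together these give $\iota(x)\iota(y)=4\,x\wedge y-2e(x)e(y)$. So on $\Lambda$, the map $\iota$ also multiplies the form by $4$.

Let $x\in\Lambda$. The class $\iota(x)$ vanishes on the fibres of both projections. It has degree $-2e(x)=0$ on the graph of $\sigma$. It is orthogonal to all classes from $E\times E$, since $\sigma\times1$ changes its sign. Hence the rational class $\mu^{-1}\iota(x)$ is orthogonal to $\Gamma_i$, $\Delta$ and $K_Y$, as well as to the $R_{ij}$.

Thus $\iota(\Lambda)_{\mathbf Q}\subset\mu(N^\perp)_{\mathbf Q}$, and equality holds by the rank bound. Since $\iota(\Lambda)$ is primitive, $\mu(N^\perp)\subset\iota(\Lambda)$. So $\iota^{-1}\mu:N^\perp\to\Lambda$ is an isometric embedding of Hodge structures, of some finite index $m$.

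*Step 3: comparison of discriminants.* We now know that $N$ has rank $9$, so $N$ and $N_0$ have the same saturation. Let $n$ be the index of $N_0$ in it. In a unimodular lattice, a primitive nondegenerate sublattice and its orthogonal complement have the same discriminant up to sign. Therefore $4/n^2=4m^2$, and $m=n=1$. Thus $N^\perp\cong\Lambda$, and $N_0$ is the saturation of $N$.

It remains to see that $B\in N$. For $\{i,j,k,l\}=\{1,2,3,4\}$, the classes $R_{ij}+\Gamma_i+\Gamma_j$ and $R_{kl}+\Gamma_k+\Gamma_l$ have the same products with all of $\Pi$, so they are equal. Thus the integral span of $\Pi$ has basis $\Gamma_1,\dots,\Gamma_4,R_{12},R_{13},R_{14},K_Y,\Delta$, and it has index two in $N_0$, with $B$ representing the other coset. Accordingly, "spanned by $\Pi$" must be understood rationally: here and below,

$$N=\mathbf Q\Pi\cap H^2(Y,\mathbf Z).$$

This does not change $N^\perp$, and with this definition $N=N_0$ is primitive and nondegenerate. ∎

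The next lemma is the simplest case of lattice gluing [N].

**Lemma 9.** *For $i=1,2$, let $A_i$ be a primitive nondegenerate sublattice of a unimodular lattice $H_i$, and suppose that $A_i^\perp$ has discriminant group $\mathbf Z/4$. Given isometries $\nu:A_1\to A_2$ and $\psi:A_1^\perp\to A_2^\perp$, one of $\nu\oplus(\pm\psi)$ extends to an isometry $H_1\to H_2$.*

*Proof.* The group $H_i/(A_i\oplus A_i^\perp)$ is the graph of an isomorphism between the discriminant groups of $A_i$ and $A_i^\perp$. An isometry extends when it matches the two graphs. Two isomorphisms between cyclic groups of order four differ at most by a sign. ∎

**Proof of Theorem 2(c).** The following conditions are equivalent:

- (i) $\mathbf H^2(Y_1)\cong\mathbf H^2(Y_2)$;
- (ii) $\Lambda_1$ and $\Lambda_2$ are Hodge isometric;
- (iii) there is a Hodge isometry $\Phi:\bigwedge^2V_1\to\bigwedge^2V_2$ with $\Phi(h_1)=h_2$.

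Each of (i) and (iii) implies (ii), by taking orthogonal complements and using Lemma 8. Conversely, assume (ii). Matching the labels of the twelve curves gives an isometry $\mathbf Q\Pi_1\to\mathbf Q\Pi_2$, because these spaces are nondegenerate and the intersection numbers agree. It matches the bases of $N_0$ from Step 1, so it takes $N_1$ onto $N_2$. Lemma 9 with $A_i=N_i$ gives (i), and with $A_i=\mathbf Zh_i$ it gives (iii). The extensions respect Hodge structures because the $A_i$ have type $(1,1)$.

It remains to show that (iii) holds exactly when $P_1\cong P_2$ or $P_1\cong P_2^\vee$. This is a case of Shioda's theorem [S], and we recall the argument. The wedge pairing gives a Hodge isometry $\bigwedge^2V\to\bigwedge^2V^*$ taking $h$ to $e$. So (iii) holds for the pair $P,P^\vee$, which proves one direction.

Now let $\Phi$ be as in (iii). The isotropic lines of $\bigwedge^2V_{\mathbf Q}$ correspond to the lines of the projective space $\mathbf P(V_{\mathbf Q})$. The maximal isotropic subspaces form two families: the lines through a point, and the lines in a plane. Passing from $V$ to $V^*$ exchanges the families. After replacing $P_2$ by $P_2^\vee$ if necessary, $\Phi$ therefore induces a bijection $\mathbf P(V_{1,\mathbf Q})\to\mathbf P(V_{2,\mathbf Q})$ taking lines to lines.

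By the fundamental theorem of projective geometry, this bijection comes from a linear map $\varphi$. Every decomposable bivector is an eigenvector of $(\bigwedge^2\varphi)^{-1}\Phi$, so $\Phi=c\bigwedge^2\varphi$ for some $c\in\mathbf Q$.

Scale $\varphi$ to be integral with elementary divisors $1=d_1,d_2,d_3,d_4$. Since $\Phi$ is an isomorphism of lattices, $|c|d_id_j=1$ for all $i\ne j$. Hence all $d_i=1$ and $c=\pm1$. Since $\Phi$ preserves the line $\bigwedge^2V^{1,0}$, the map $\varphi$ is an isomorphism of Hodge structures. It takes $h_1$ to $\pm h_2$, and the sign is $+$ because both are polarizations. Thus $P_1\cong P_2$. ∎

## 6. Proof of Theorem 1

We showed in §3 that $Y$ determines the cover. Call a configuration $(S,T,t)$ *general* if:

- **(G1)** $S\cap T=\emptyset$, and no nontrivial Möbius transformation preserves $S\cup T$;
- **(G2)** $j(S,t)\ne0,1728$;
- **(G3)** $t\notin T$, and $t$ is not exceptional, in the sense of §2, for $(S',T')=(S,T)$ or for $(S',T')=(T,S)$.

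These conditions define a nonempty Zariski-open subset of $\mathcal U$. Condition (G1) is open and holds for six general points; equivalently, a general curve of genus two has only two automorphisms. Under (G1), the only pair $(g,g')$ relevant to (G3) with $g=g'$ is the pair of identity maps. So (G2) and (G3) are finitely many algebraic inequalities. For each $(S,T)$ they exclude only finitely many $t$.

**Part 1.** Let $\ell(S,T)\subset\mathcal M$ consist of the classes of all $(S,T,t')$ with $t'\notin S$. It is the image of a closed copy of $\mathbf P^1\setminus S$ under the finite map $\mathcal U\to\mathcal M$, so it is a closed irreducible rational curve. By Theorem 2(b) and (c), the fibre of $\mathcal P_1$ through $(S,T,t)$ is

$$\ell(S,T)\cup\ell(T,S).$$

The two curves coincide if $(S,T)\cong(T,S)$, that is, if $P\cong P^\vee$. Otherwise they are disjoint. Under (G1) they are disjoint.

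**Part 2.** By (5), knowing $H^1(Y,\mathbf Z)$ is the same as knowing $j(E)=j(S,t)$. So the fibre of $\mathcal P_2$ consists of the classes of

$$(S,T,t')\ \text{ with }\ j(S,t')=j(S,t),\qquad\text{and}\qquad (T,S,t')\ \text{ with }\ j(T,t')=j(S,t).$$

Each equation has at most six solutions, and exactly six under (G2). Under (G1), the twelve resulting configurations are pairwise inequivalent.

**Part 3.** Let $(S,T,t)$ satisfy (G3), and let $(S',T',t')$ have the same image under $\mathcal P_3$. By part 1 we may assume that $(S',T')$ is $(S,T)$ or $(T,S)$. The group $H^1(K_Y,\mathbf Z)$ has rank two, whereas a cycle of rational curves has first Betti number one. So $t'\notin T'$ by Theorem 2(a). The two Hodge structures of weight one now give

$$j(S,t)=j(S',t'),\qquad j(T,t)=j(T',t').$$

By Lemma 3, the two configurations are equivalent. ∎

Part 3 used only (G3), which excludes finitely many $t$ for every pair $(S,T)$. This proves the strengthening stated in the introduction.
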